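\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.17in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{top}
\newcommand{\M}{\mathsf{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\Q}{\mathbb{Q}}

\title[Hilbert series recursions for building sets]{A short proof of the Hilbert series recursions\\ for Chow rings of polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05B35, 13D40, 14C15}
\keywords{Polymatroids, building sets, Chow rings, Hilbert series, M\"obius inversion}

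\begin{document}

\begin{abstract}
We give a short proof of the two recursions of Eur, Ferroni, Matherne, Pagaria, and Vecchi for the Hilbert series of the Chow ring of a polymatroid with any building set. When the building set contains the ground set, one recursion follows by summing over the exponent of a single variable in the monomial basis and applying M\"obius inversion. The rest follows by taking products and commuting a matrix with its inverse. The argument needs no bijections between nested sets and no inclusion--exclusion over monomials. For completeness, we also derive the known monomial basis from the presentation of the ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a finite set. A \emph{polymatroid} $\M$ on $E$ is given by a monotone submodular function $\rk\colon 2^E\to\mathbb{Z}_{\geq0}$ with $\rk(\varnothing)=0$. Its \emph{flats} are the sets that cannot be enlarged without increasing the rank, and they form a lattice $\cL(\M)$ under inclusion. All polymatroids in this paper are loopless, meaning that $\varnothing$ is a flat.

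Each \emph{building set} $\G\subseteq\cL(\M)$ (Definition~\ref{def:building}) determines a graded \emph{Chow ring} $D(\M,\G)$ (Definition~\ref{def:chow}). These rings first appeared as cohomology rings of the wonderful models of De Concini and Procesi \cite{DCP}. They were defined for matroids by Feichtner and Yuzvinsky \cite{FY}, and for polymatroids by Pagaria and Pezzoli \cite{PP}. We write
\[
\Hs_\M^\G(x):=\sum_{i\geq0}\dim D^i(\M,\G)\,x^i .
\]
Several works express this polynomial through characteristic polynomials of minors.
\begin{itemize}
\item For matroids, Jensen, Kutler, and Usatine \cite{JKU} found a non-recursive formula in their study of motivic zeta functions. Ferroni, Matherne, Stevens, and Vecchi \cite{FMSV} proved a recursion for the maximal building set.
\item Eur, Ferroni, Matherne, Pagaria, and Vecchi \cite{EFMPV} proved two recursions valid for all polymatroids and all building sets, and applied them to $\overline{\mathcal M}_{0,n+1}$. Pagaria and Scognamiglio \cite{PS} recently adapted that proof to group actions.
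\end{itemize}

\subsection{Main result}

Our purpose is to give a simpler proof of the main theorem of \cite{EFMPV}. Let $\mu$ be the M\"obius function of $\cL(\M)$, and let
\[
\chi_\M(x):=\sum_{F\in\cL(\M)}\mu(\varnothing,F)\,x^{\rk(E)-\rk(F)}
\]
be the characteristic polynomial. Write $f(\G)$ for the set of maximal elements of $\G$. The restriction $\M|_F$ and the contraction $\M/F$ at a flat $F$ inherit building sets $\G|_F$ and $\G/F$, which are recalled in Section~\ref{sec:building}. The empty polymatroid has Hilbert series $1$.

\begin{theorem}[{\cite[Theorem~1.1]{EFMPV}}]\label{thm:main}
Let $\G$ be a building set on a nonempty polymatroid $\M$. Then
\begin{equation}\label{eq:first}
\Hs_\M^\G(x)=\sum_{\varnothing\neq F\in\cL(\M)}\frac{-\chi_{\M|_F}(x)}{(1-x)^{|f(\G|_F)|}}\cdot\Hs_{\M/F}^{\G/F}(x)
\end{equation}
and
\begin{equation}\label{eq:second}
\Hs_\M^\G(x)=\sum_{E\neq F\in\cL(\M)}\Hs_{\M|_F}^{\G|_F}(x)\cdot\frac{-\chi_{\M/F}(x)}{(1-x)^{|f(\G/F)|}}.
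\end{equation}
\end{theorem}

The proofs in \cite{EFMPV,PS} start from the monomial basis of $D(\M,\G)$. They introduce an auxiliary element $\alpha^\G$ of the incidence algebra and prove two convolution identities for it. The first comes from M\"obius inversion and the product decomposition of $\cL(\M)$. The second carries most of the work. For it, one lifts the nested sets of every contraction to $\M$, builds injections between monomial bases, determines their images, and cancels the overcounting by inclusion--exclusion.

We start from the same basis, but we compare $\M$ only with its restrictions. Nothing then has to be lifted, because the basis for $\M|_F$ is a subset of the basis for $\M$. For $E\in\G$, this reduces \eqref{eq:second} to the three equalities in \eqref{eq:core} below. The general case of \eqref{eq:second} follows by multiplicativity, and \eqref{eq:first} is a formal consequence of \eqref{eq:second}. Thus $\alpha^\G$ and the whole second identity are no longer needed.

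The closest earlier argument is the geometric explanation of \eqref{eq:second} for complex realizable matroids in \cite[Section~3.5]{EFMPV}; see Section~\ref{sec:geometry}. Our count sorts monomials by the join of their support. For the maximal building set, compare Larson's decomposition of the Chow ring into pieces indexed by flats \cite{Lar} and the Chow-derangement polynomials of Br\"and\'en and Vecchi \cite{BV}. The multiplicativity of the Hilbert series and the equality of left and right inverses are standard, and both are used in \cite{EFMPV}.

Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:proof} contains the proof. Section~\ref{sec:basis} reproves the basis theorem to make the paper self-contained. A reader who accepts that published theorem, as the earlier proofs do, can skip it.

\section{Preliminaries}\label{sec:prelim}

We write $\leq$, $\wedge$, $\vee$ for the order, meet, and join of $\cL(\M)$. On this lattice the rank is strictly increasing and submodular. We identify $\cL(\M|_F)$ with the interval $[\varnothing,F]$, and $\cL(\M/F)$ with the interval $[F,E]$ equipped with the rank $\rk(\cdot)-\rk(F)$.

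\subsection{Building sets}\label{sec:building}

For a set $\G$ of flats and a flat $F$, put
\[
\G|_F:=\{G\in\G: G\leq F\},\qquad \G/F:=\{G\vee F: G\in\G,\ G\not\leq F\}.
\]

\begin{definition}\label{def:building}
A set $\G$ of nonempty flats is a \emph{building set} if, for every flat $F$, the join map $\prod_{G\in f(\G|_F)}[\varnothing,G]\to[\varnothing,F]$ is a lattice isomorphism and $\rk(F)=\sum_{G\in f(\G|_F)}\rk(G)$.
\end{definition}

Write $f(\G)=\{E_1,\dots,E_k\}$, so that $\cL(\M)\cong\prod_i[\varnothing,E_i]$. The coordinates of a flat $F$ in this product are the flats $F_i:=F\wedge E_i$. The next lemma unpacks the definition.

\begin{lemma}\label{lem:product}
For every flat $F$, the following hold.
\begin{enumerate}
\item[(a)] $\G|_F=\bigsqcup_i\G|_{F_i}$, and members of different parts are incomparable.
\item[(b)] $\rk(F)=\sum_i\rk(F_i)$.
\item[(c)] $f(\G/F)$ consists of the distinct flats $F\vee E_i$, one for each $i$ with $F_i\neq E_i$.
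\end{enumerate}
\end{lemma}

\begin{proof}
Since $E_i\wedge E_j=\varnothing$ for $i\neq j$, each member of $\G$ lies below exactly one $E_i$. This gives (a). Hence $f(\G|_F)=\bigsqcup_i f(\G|_{F_i})$, and the rank axiom gives (b). Every member of $\G/F$ lies below one of the members listed in (c). These are pairwise incomparable, because $F\vee E_i$ exceeds $F$ in the $i$-th coordinate only.
\end{proof}

\begin{remark}\label{rem:minors}
We recall why minors inherit building sets, as the statement of Theorem~\ref{thm:main} presupposes. For $F\leq F'$, the definitions give
\begin{equation}\label{eq:minors}
(\G|_{F'})|_F=\G|_F,\qquad(\G/F)|_{F'}=(\G|_{F'})/F,\qquad(\G/F)/F'=\G/F'.
\end{equation}
The first equality shows that restrictions of $\G$ are building sets. By the second, for contractions it suffices to check the axioms at the top flat. There they follow from Lemma~\ref{lem:product}: the interval $[F,F\vee E_i]$ is the $i$-th factor of $[F,E]\cong\prod_i[F_i,E_i]$, and it has rank $\rk(E_i)-\rk(F_i)$.
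\end{remark}

\subsection{Chow rings and admissible monomials}

For $S\subseteq\G$ and $G\in\G$, let $\sup(S,G)$ be the join of the members of $S$ strictly below $G$, and set
\[
b(S,G):=\rk(G)-\rk(\sup(S,G)).
\]
Take a variable $x_G$ of degree one for each $G\in\G$. Put $x_S:=\prod_{G\in S}x_G$ and $y_G:=\sum_{H\in\G,\,H\geq G}x_H$.

\begin{definition}\label{def:chow}
The \emph{Chow ring} of $(\M,\G)$ is
\[
D(\M,\G):=\Q[x_G:G\in\G]\big/\big(x_S\,y_G^{\,b(S,G)}: S\subseteq\G,\ G\in\G\big).
\]
\end{definition}

For a monomial $m=\prod_Gx_G^{e_G}$, let $\supp(m):=\{G:e_G>0\}$. We call $m$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
e_G<b(\supp(m),G)\qquad\text{for every }G\in\G,
\end{equation}
including those $G$ with $e_G=0$. Note that the inequality at $G$ involves only the exponents of flats contained in $G$.

\begin{theorem}[{\cite[Corollary~2.8]{PP}, after \cite{Yuz,FY}}]\label{thm:basis}
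The admissible monomials form a basis of $D(\M,\G)$.
\end{theorem}

\begin{remark}
The usual statement imposes \eqref{eq:admissible} only for $G\in S=\supp(m)$, and requires $S$ to be \emph{nested}: no antichain in $S$ of size at least two has its join in $\G$. The two statements agree, since $G\in\G$ is the join of such an antichain exactly when $b(S,G)=0$. We make no further use of nested sets.
\end{remark}

\section{Hilbert series by M\"obius inversion}\label{sec:proof}

In this section every minor carries its inherited building set, which is unambiguous by \eqref{eq:minors}. We therefore drop the superscripts.

\subsection{Two elementary identities}

For $F\neq E$, put $\overline\chi_{\M/F}:=\chi_{\M/F}/(x-1)$. M\"obius inversion of the definition of $\chi_{\M/F}$ gives $\sum_{F\geq X}\chi_{\M/F}=x^{\rk(E)-\rk(X)}$ for every flat $X$. Subtract the term $\chi_{\M/E}=1$ and divide by $x-1$. The result is the familiar identity (see \cite[Section~2]{JKU} or \cite[Lemma~2.5]{FMSV})
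\begin{equation}\label{eq:mobius}
\sum_{X\leq F<E}\overline\chi_{\M/F}=1+x+\dots+x^{\rk(E)-\rk(X)-1}.
\end{equation}

The second identity describes restrictions. For a monomial $m$, let $\tp(m)$ be the join of $\supp(m)$; in particular $\tp(1)=\varnothing$.

\begin{lemma}\label{lem:restriction}
For every flat $F$,
\[
\Hs_{\M|_F}=\sum_{\tp(m)\leq F}x^{\deg m},
\]
where $m$ runs over the admissible monomials of $(\M,\G)$.
\end{lemma}

\begin{proof}
The condition $\tp(m)\leq F$ says that $m$ uses only variables indexed by $\G|_F$. For such $m$, the inequalities \eqref{eq:admissible} with $G\leq F$ say that $m$ is admissible for $\M|_F$. Those with $G\not\leq F$ hold automatically, because then $e_G=0$ and $\sup(\supp(m),G)\leq G\wedge F<G$. Now apply Theorem~\ref{thm:basis} to $\M|_F$.
\end{proof}

\subsection{The recursions}

Put $\kappa_\M:=\chi_\M/(1-x)^{|f(\G)|}$, which equals $1$ when $\M$ is empty. With all terms moved to the left, \eqref{eq:first} and \eqref{eq:second} read, respectively,
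\[
\sum_{F\in\cL(\M)}\kappa_{\M|_F}\,\Hs_{\M/F}=0
\qquad\text{and}\qquad
\sum_{F\in\cL(\M)}\Hs_{\M|_F}\,\kappa_{\M/F}=0 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: \eqref{eq:second} holds when $E\in\G$.}
Let $\cB$ be the set of admissible monomials $m$ with $\tp(m)\neq E$. None of them involves $x_E$. The exponent of $x_E$ enters \eqref{eq:admissible} only at $G=E$. Hence the admissible monomials are exactly the products $m\,x_E^e$ with $m\in\cB$ and $0\leq e<\rk(E)-\rk(\tp(m))$. Using \eqref{eq:mobius} and then Lemma~\ref{lem:restriction}, we obtain
\begin{equation}\label{eq:core}
\begin{aligned}
\Hs_\M&=\sum_{m\in\cB}x^{\deg m}\big(1+x+\dots+x^{\rk(E)-\rk(\tp(m))-1}\big)\\
&=\sum_{m\in\cB}x^{\deg m}\sum_{\tp(m)\leq F<E}\overline\chi_{\M/F}
\;=\;\sum_{F\neq E}\Hs_{\M|_F}\,\overline\chi_{\M/F}.
\end{aligned}
\end{equation}
This is \eqref{eq:second}, since $f(\G/F)=\{E\}$ for every $F\neq E$.

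\smallskip
\emph{Step 2: \eqref{eq:second} holds in general.}
Write $f(\G)=\{E_1,\dots,E_k\}$, where $k\geq1$, and put $\M_i:=\M|_{E_i}$. For a flat $F$ with coordinates $F_1,\dots,F_k$, we have
\[
\Hs_{\M|_F}=\prod_i\Hs_{\M_i|_{F_i}}\qquad\text{and}\qquad\kappa_{\M/F}=\prod_i\kappa_{\M_i/F_i}.
\]
The first equality holds because, by Lemma~\ref{lem:product}(a), the inequalities \eqref{eq:admissible} for $\M|_F$ split into $k$ independent systems. The second follows from Lemma~\ref{lem:product}(b),(c), since the M\"obius function of a product of posets is the product of their M\"obius functions \cite[Proposition~3.8.2]{Sta}. Therefore
\[
\sum_{F\in\cL(\M)}\Hs_{\M|_F}\,\kappa_{\M/F}=\prod_{i=1}^k\ \sum_{F_i\leq E_i}\Hs_{\M_i|_{F_i}}\,\kappa_{\M_i/F_i},
\]
and each factor on the right vanishes by Step 1.

\smallskip
\emph{Step 3: \eqref{eq:first} holds.}
Let $\mathbf H$ and $\mathbf K$ be the square matrices over $\Q(x)$, indexed by flats, whose $(F,F')$ entries are $\Hs_{\M|_{F'}/F}$ and $\kappa_{\M|_{F'}/F}$ if $F\leq F'$, and zero otherwise. Their diagonal entries are $1$. For $F<F'$, Step 2 applied to $\M|_{F'}/F$ says that the $(F,F')$ entry of $\mathbf H\mathbf K$ is zero. So $\mathbf H\mathbf K$ is the identity matrix, and hence so is $\mathbf K\mathbf H$. The vanishing of the $(\varnothing,E)$ entry of $\mathbf K\mathbf H$ is \eqref{eq:first}.
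\end{proof}

The equality $\mathbf H=\mathbf K^{-1}$ obtained in Step 3 is the incidence algebra form of the theorem, \cite[Theorem~3.6]{EFMPV}.

\begin{example}
The following polymatroid comes from \cite[Section~7]{PP} and is also treated in \cite{EFMPV}. Its flats are $\varnothing,a,b,c,ab,abc$, of ranks $0,2,2,4,4,5$. For $\G=\{a,b,c,abc\}$ we have
\[
\cB=\{1,\ x_a,\ x_b,\ x_ax_b,\ x_c,\ x_c^2,\ x_c^3\}.
\]
The first sum in \eqref{eq:core} is
\[
(1+x+x^2+x^3+x^4)+2x(1+x+x^2)+x^2+(x+x^2+x^3).
\]
The last sum, taken over $F=\varnothing,a,b,ab,c$, is
\[
(x^4+x^3-x^2-x-1)+2(1+x)(x+x^2)+(1+x)^2+(1+x+x^2+x^3).
\]
Both equal $1+4x+5x^2+4x^3+x^4$.
\end{example}

\subsection{The geometry of the proof}\label{sec:geometry}

The following picture is not needed above, but it explains \eqref{eq:core}. Suppose that $\M$ comes from a complex hyperplane arrangement and that $E\in\G$. In \cite[Section~3.5]{EFMPV}, the recursion \eqref{eq:second} is obtained by mapping the wonderful variety to projective space and computing the fiber over each open stratum of the arrangement.

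In \eqref{eq:core}, a monomial $m\in\cB$ contributes $x^{\deg m}$ times the Poincar\'e polynomial of the projective subspace cut out by $\tp(m)$. Identity \eqref{eq:mobius} breaks that subspace into open strata, and Lemma~\ref{lem:restriction} takes the place of the computation of the fibers.

\section{The monomial basis}\label{sec:basis}

We now prove Theorem~\ref{thm:basis} from Definition~\ref{def:chow}, without Gr\"obner bases. The ingredients are known. The induction is an algebraic form of Keel's blow-up formula \cite[Appendix]{Kee}, and similar inductions appear in the geometric setting \cite{DCP,GPS}. The congruences in Lemma~\ref{lem:key} are those used in the last case of the Gr\"obner basis computation \cite[Theorem~2.7]{PP}.

\subsection{Adding one variable at a time}

Let $U$ be an upward closed subset of $\G$, and let $T\subseteq\G\setminus U$. Define
\[
I(U,T):=\big(x_S\,y_H^{\,b(S\cup T,H)}:S\subseteq U,\ H\in U\big)\subseteq\Q[x_H:H\in U].
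\]
Call $m=\prod_{H\in U}x_H^{e_H}$ \emph{$(U,T)$-admissible} if $e_H<b(\supp(m)\cup T,H)$ for all $H\in U$. We will show that these monomials form a basis modulo $I(U,T)$. Theorem~\ref{thm:basis} is the case $U=\G$, $T=\varnothing$.

Suppose that $U\neq\varnothing$. Choose a minimal element $G$ of $U$, and put
\begin{gather*}
U':=U\setminus\{G\},\qquad A:=\Q[x_H:H\in U'],\qquad t:=x_G,\qquad z:=y_G-t\in A,\\
c:=b(T,G),\qquad J_0:=I(U',T),\qquad J_1:=I(U',T\cup\{G\}).
\end{gather*}
We have $J_0\subseteq J_1$, since $b$ is weakly decreasing in its first argument. Sort the generators of $I(U,T)$ according to whether $H=G$ and, if not, whether $G\in S$. As $G$ is minimal in $U$, this gives
\begin{equation}\label{eq:ideal}
I(U,T)=\big(J_0,\ tJ_1,\ (t+z)^c\big)\subseteq A[t].
\end{equation}

\begin{lemma}\label{lem:key}
We have $z^cJ_1\subseteq J_0$.
\end{lemma}

\begin{proof}
First suppose that $K,L\in U'$ both contain $G$. Distinct members of $f(\G|_{K\vee L})$ meet in $\varnothing$, so $K$ and $L$ lie below the same member, which must be $K\vee L$. Thus $K\vee L\in U'$. If in addition $K$ and $L$ are incomparable, then $b(\{K,L\}\cup T,K\vee L)=0$, and so $x_Kx_L\in J_0$.

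Now let $g=x_Sy_H^a$ be one of the defining generators of $J_1$. If $G\not<H$, then $g$ is also a generator of $J_0$. So assume that $G<H$, and put $X:=\sup(S\cup T,H)$. Then $a=\rk(H)-\rk(X\vee G)$. The difference $z-y_H$ is the sum of the variables $x_K$ with $K>G$ and $K\not\geq H$. It therefore suffices to show that $y_H^c\,g\in J_0$, and that $x_Kg\in J_0$ for each such $K$.

Since $\sup(T,G)\leq X\wedge G$, submodularity gives $c\geq\rk(X\vee G)-\rk(X)$. Hence
\[
a+c\geq\rk(H)-\rk(X)=b(S\cup T,H),
\]
which shows that $y_H^c\,g\in J_0$.

Next fix such a $K$, and put $H':=H\vee K\in U'$. If $x_L$ occurs in $y_H-y_{H'}$, then $L\geq H$ and $L\not\geq K$. Also $L\not\leq K$, since $H\not\leq K$. So $x_Kx_L\in J_0$ by the first paragraph. Consequently
\[
x_Kg\equiv x_Kx_S\,y_{H'}^a\pmod{J_0}.
\]
Since $K<H'$ and $H\leq H'$, we have $\sup(S\cup\{K\}\cup T,H')\geq X\vee K$. The flats $H$ and $X\vee K$ have join $H'$, and both contain $X\vee G$. Submodularity now gives
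\[
b(S\cup\{K\}\cup T,H')\leq\rk(H')-\rk(X\vee K)\leq\rk(H)-\rk(X\vee G)=a .
\]
Thus $x_Kx_Sy_{H'}^a$ is a multiple of a generator of $J_0$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
We prove the statement for all pairs $(U,T)$ by induction on $|U|$. For $U=\varnothing$, the quotient is $\Q$, with basis $\{1\}$. Otherwise we use the notation above. If $c=0$, then the quotient is zero by \eqref{eq:ideal}, and no monomial is $(U,T)$-admissible.

Assume that $c\geq1$. The polynomial $P:=(t+z)^c$ is monic in $t$, so every class modulo $I(U,T)$ has a representative of $t$-degree less than $c$. By \eqref{eq:ideal}, the elements of $I(U,T)$ are the sums $n+QP$ with $Q\in A[t]$ and
\[
n\in N:=J_0\oplus tJ_1\oplus t^2J_1\oplus\cdots .
\]
Suppose that such a sum has $t$-degree less than $c$. Then the image of $QP$ in $(A/J_1)[t]$ has degree less than $c$. As $P$ is monic of degree $c$, all coefficients of $Q$ lie in $J_1$. The constant term of $QP$ then lies in $J_0$ by Lemma~\ref{lem:key}, so $QP\in N$. Hence $I(U,T)$ and $N$ have the same elements of $t$-degree less than $c$. This gives an isomorphism of vector spaces
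\[
A[t]/I(U,T)\;\cong\;A/J_0\ \oplus\ \bigoplus_{i=1}^{c-1}t^i\,(A/J_1).
\]
For a monomial $m\in A$, the product $mt^i$ is $(U,T)$-admissible exactly when either $i=0$ and $m$ is $(U',T)$-admissible, or $0<i<c$ and $m$ is $(U',T\cup\{G\})$-admissible. By the induction hypothesis, these monomials form a basis of the right-hand side.
\end{proof}

\end{document}
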